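\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Rm}{R_{max}}
\newcommand{\vuh}{v_{uh}}

\begin{document}

\title{Thick granular avalanches in an open cell:\\
The effect of side walls, inertia and horizontal stress on the amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1999, Aradian, Rapha\"el and de Gennes calculated the maximum thickness $\Rm$
of an avalanche in an open cell of length $L$ [Phys. Rev. E {\bf 60}, 2009]. They
found $\Rm\sim L^{1/2}$ for a linear velocity profile, and estimated
$\Rm\sim L^{1/(\alpha+1)}$ for a power law of exponent $\alpha$. Other work has
shown that momentum conservation fixes the exchange of grains with the bed, and
that side walls largely control surface flows. In this article we determine the
amplitude with both effects included. For any increasing velocity profile, a broad
class of exchange laws, and a friction that grows with the thickness, $\Rm$ is
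given exactly by one quadrature. We prove that this value is the maximum over the
whole cell and the whole avalanche, even if shocks form. It follows that momentum
conservation changes the exponent to $1/(2\alpha)$, and we obtain the complete
crossover to an amplitude set by the width of the cell. A second exact formula
accounts for a horizontal stress of any strength when walls are absent.
\end{abstract}

\maketitle

\section{General principles}

\subsection{The size of an avalanche}

When a box of sand is tilted too far, a layer of grains starts to roll, thickens as
it erodes the heap, and finally drains away. How thick does it become? A natural
framework for this question is the model of Bouchaud, Cates, Ravi Prakash and
Edwards (BCRE) \cite{BCRE}, which couples the height of the static bed to the
thickness $R(x,t)$ of the rolling layer. Boutreux {\it et al.} \cite{BRG} adapted
it to thick flows by taking the erosion rate equal to a constant velocity $\vuh$
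times the excess of the slope over its neutral value.

Aradian, Rapha\"el and de Gennes \cite{ARG} added a convection velocity
$v=\Gamma(R+d)$, where $d$ is the grain diameter. For an open cell of length $L$
and initial excess slope $\eta$, they obtained
\begin{equation}\label{old}
\Rm=-d-\lambda+\sqrt{(d+\lambda)^2+2\eta\lambda L},\qquad \lambda\equiv\vuh/\Gamma .
\end{equation}
For $v\sim R^\alpha$ they gave an intuitive argument leading to
$\Rm\sim L^{1/(\alpha+1)}$.

The description has since progressed in two directions. First, Douady
{\it et al.} \cite{DAD} and Khakhar {\it et al.} \cite{Khakhar} derived surface
flow equations from mass and momentum conservation (see Ref.~\cite{review} for a
review). Emig, Claudin and Bouchaud \cite{ECB1,ECB2} solved equations of this kind
by the method of characteristics. Their study of local perturbations on an
unbounded slope \cite{ECB2} covers plug and linear profiles, with and without
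horizontal stress, but leaves out wall friction. Second, this friction was found to
select the thickness of steady flows on a heap \cite{Taberlet,Jop05}. Transients
between walls have been calculated for flows that are uniform along the slope
\cite{Jop07,Capart}. We know of no determination of the amplitude in a cell of
finite length that includes these effects.

\subsection{Forces on the rolling layer}

Let $x$ increase uphill, and let $h(x,t)$ be the height of the bed above a line of
neutral slope. Up to angular factors, which we absorb in $g$, the downhill force on
the layer per unit mass is $g\sigma$, with \cite{DAD,ECB2}
\begin{equation}\label{sigma}
\sigma=\partial_x h+K\,\partial_x R-f(R).
\end{equation}
Here $K$ is the ratio of horizontal to vertical normal stress, and $f$ is the
increase of the friction coefficient with thickness. Two walls of friction
coefficient $\mu_w$, a distance $W$ apart, give \cite{Taberlet,Jop05}
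\begin{equation}\label{wall}
f(R)=\mu_w R/W .
\end{equation}

\subsection{Inertia and the exchange of grains}

Suppose that the grains at a height $z$ above the bed move downhill with speed
$v(z)$. The fluxes of mass and momentum are $Q=\int_0^R v\,dz$ and
$\Pi=\int_0^R v^2dz$, and the balance laws of Ref.~\cite{DAD} read
\[
\partial_t(h+R)=\partial_xQ,\qquad \partial_tQ-\partial_x\Pi=gR\sigma .
\]
The left-hand side of the second law equals $v(R)[\partial_tR-v(R)\partial_xR]$.
The bed is therefore eroded at a rate $E\sigma$, with an {\it exchange velocity}
$E=gR/v(R)$. This is a constant only for a linear profile. For a power law we use
the same grain-scale cutoff as Ref.~\cite{ARG}, and write
\begin{equation}\label{power}
v=\Gamma(R+d)^\alpha,\qquad E=\frac{g}{\Gamma}(R+d)^{1-\alpha}.
\end{equation}

\subsection{Governing equations}

Both the saturated and the momentum-conserving models thus take the form
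\begin{equation}\label{gov}
\partial_th=-E(R)\,\sigma,\qquad \partial_tR=v(R)\,\partial_xR+E(R)\,\sigma .
\end{equation}
As in Ref.~\cite{ARG}, the exchange is switched off where $R=0$ and $\sigma<0$. We
call such a place an {\it arrested patch}.

We take $v$, $E$ and $f$ to be smooth for $R\geq0$, and denote $d/dR$ by a prime.
Our assumptions are:
\begin{enumerate}
\item[(i)] $v>0$ and $v'>0$;
\item[(ii)] $E>0$, and $1/E$ is nondecreasing and concave;
\item[(iii)] $f(0)=0$, $f$ is nondecreasing and concave, and $Ef$ is nondecreasing.
\end{enumerate}
Condition (ii) holds for $E=\vuh$, and for Eq.~(\ref{power}) with
$1\leq\alpha\leq2$. The wall law (\ref{wall}) then satisfies (iii), because the
concavity of the positive function $1/E$ makes $RE$ increasing.

\section{Application to an open cell}

\subsection{Physical situation}

The cell occupies $0\leq x\leq L$. The heap starts with a uniform excess slope
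$\eta>0$, no grains are fed at the top, and the bed is pinned at the lower lip:
\begin{equation}\label{data}
h(x,0)=\eta x,\qquad R(x,0)=0,\qquad R(L,t)=0,\qquad h(0,t)=0 .
\end{equation}
The amplitude $\Rm$ is the supremum of $R$ over all positions and times.

\subsection{Waves and shocks}\label{class}

Equations (\ref{gov}) have an uphill and a downhill family of characteristics. For
$K=0$ their velocities are $E$ and $-v$. Characteristics may cross, so we must
allow for shocks. We consider piecewise smooth solutions, taken to be continuous
for as long as possible. At a shock, mass is conserved and the usual Lax condition
holds: the characteristics of one family run into it from both sides, and those of
the other family cross it. The shock is named after the first family. Subscripts
$l$ and $r$ denote its lower and upper sides, and $[X]\equiv X_r-X_l$.

A downhill shock has $[R]>0$. For $K=0$, the equation for $h$ describes transport
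in the opposite direction, so that $h$ is continuous across such a shock. Its
velocity $-\beta$ follows from mass conservation:
\begin{equation}\label{RH}
[h]=0,\qquad \beta=[Q]/[R].
\end{equation}
An uphill shock requires $E_l>E_r$, hence again $[R]>0$, and by mass conservation
$[h]<0$. We need no further jump relation for it.

For $K>0$ we shall take $E$ constant and $f=0$. Equations (\ref{gov}) are then
conservation laws, and the Rankine--Hugoniot relations apply.

\subsection{Two formulas for the amplitude}

Our main result is that, {\it for $K=0$ and under (i)--(iii), the amplitude is the
unique root of}
\begin{equation}\label{main}
\boxed{\;L=\int_0^{\Rm}\frac{1+v(R)/E(R)}{\eta-f(R)}\,dR\;}
\end{equation}
{\it in the range where $f<\eta$.} The root exists because the integrand is at
least $1/\eta$, and the integral diverges where $f$ reaches $\eta$.

Our second result is that, {\it for $f=0$, $E=\vuh$, any $K\geq0$ and any $v$
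satisfying (i),}
\begin{equation}\label{stress}
\eta L=\int_0^{\Rm}\sqrt{\left(1+K+v(R)/\vuh\right)^2-4K}\;dR .
\end{equation}

In both cases $\Rm$ is reached at a definite time $t_1$, and is never exceeded by
any solution of the class just described. Sections~\ref{stage1} and \ref{stage2}
prove Eq.~(\ref{main}), and Section~\ref{horizontal} proves Eq.~(\ref{stress}).

\section{Unfolding of the avalanche}

\subsection{Stage I: The crest is formed}\label{stage1}

Let $K=0$. We write $p=\partial_xh$, and denote the derivatives along the
characteristics by $D_+=\partial_t+E\partial_x$ and $D_-=\partial_t-v\partial_x$.
Besides $\sigma=p-f$, we introduce a quantity $\omega$ through
\begin{equation}\label{DR}
D_-R=E\sigma,\qquad D_+R=E\omega,\qquad\text{so that}\qquad
\partial_xR=\frac{E(\omega-\sigma)}{E+v}.
\end{equation}
Differentiating Eqs.~(\ref{gov}) gives (see Appendix)
\begin{align}
D_+p&=\left\{(Ef)'-E'p\right\}\partial_xR,\label{Dp}\\
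D_+\sigma&=\frac{E}{E+v}\left\{E'\sigma(\sigma-\omega)-f'(v\omega+E\sigma)\right\},\label{Ds}\\
D_-\omega&=\frac{E}{E+v}\left\{v'\omega(\omega-\sigma)-f'(v\omega+E\sigma)\right\}.\label{Dw}
\end{align}
Along a downhill shock, the continuity of $h$ implies $[\partial_th]=\beta[p]$,
that is,
\begin{equation}\label{jump}
[(E+\beta)p]=[Ef],\qquad\text{or equivalently}\qquad [(E+\beta)\sigma]=-\beta[f].
\end{equation}

Equations (\ref{Ds}) and (\ref{Dw}) have the form $D_+\sigma=k_1\sigma-m_1\omega$
and $D_-\omega=k_2\omega-m_2\sigma$, where $m_1=Evf'/(E+v)$ and $m_2=E^2f'/(E+v)$
are nonnegative. Removing $k_1$ and $k_2$ by integrating factors leaves integral
equations with nonnegative kernels for $\sigma$ and $-\omega$. This yields a
{\it sign rule}: if $\sigma$ and $-\omega$ enter a region with a common sign, they
keep that sign throughout it.

Following Ref.~\cite{ARG}, we divide the cell into three regions. They are
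separated by an uphill front $x_{uh}(t)$ issued from the lip, and a downhill front
$x_{dh}(t)$ issued from the top.

\subsubsection{Central region}

Between the fronts the ends of the cell are not felt. The solution is $R=R_c(t)$
and $h=\eta x-R_c(t)$, with $dR_c/dt=E(\eta-f)$. If the fronts move as
characteristics, their positions are
\begin{equation}\label{fronts}
x_{uh}=\int_0^{R_c}\frac{dR}{\eta-f},\qquad
L-x_{dh}=\int_0^{R_c}\frac{v\,dR}{E(\eta-f)} .
\end{equation}
They meet at a time $t_1$, when $R_c$ equals the root of Eq.~(\ref{main}). We call
this root $R_1$. To conclude that $R_1$ is reached, we must check that no shock
overtakes either front.

\subsubsection{Top region}

This region is bounded below by the downhill front until $t_1$, and by the uphill
front afterwards. Its uphill characteristics all start on the downhill front, where
$\sigma=\eta-f(R_c)>0$. Its downhill characteristics start at $x=L$, where
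$\partial_tR=0$ imposes $-\omega=E\sigma/v$. The sign rule gives
$\sigma\geq0\geq\omega$. Hence $R$ increases from $0$ along downhill
characteristics and decreases along uphill ones, so that
\begin{equation}\label{top}
0\leq R\leq R_1\quad\text{in the top region.}
\end{equation}

Since $E'\leq0<v'$, the quadratic terms in Eqs.~(\ref{Ds}) and (\ref{Dw}) reduce
$\sigma$ and $|\omega|$. Thus $D_+\sigma\leq m_1|\omega|$ and
$D_-|\omega|\leq m_2\sigma$, and the gradients grow at most exponentially. The
smooth solution, which exists locally \cite{LiYu}, therefore extends over the whole
region. No shock reaches the downhill front from above.

\subsubsection{Bottom region}

For $t\leq t_1$, the downhill characteristics of this region start on the uphill
front, where $\omega=\eta-f(R_c)>0$. The uphill ones start at the lip, where
$\partial_th=0$ imposes $\sigma=0$. By Eq.~(\ref{jump}), crossing a downhill shock
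preserves $\sigma\leq0$. The sign rule now gives $\sigma\leq0\leq\omega$, and so
$\partial_xR\geq0$.

At the lip $p=f\geq0$. Since $(Ef)'\geq0$, both Eq.~(\ref{Dp}) and
Eq.~(\ref{jump}) preserve $p\geq0$. We obtain $0\leq p\leq f(R)$. No patch is
arrested, because $D_-R\geq-Ef(R)$ and $f(0)=0$. Moreover, an uphill shock is a
step in the bed, and cannot form while $p$ is bounded. The uphill front is thus not
overtaken either, and $\Rm\geq R_1$.

\subsection{Stage II: The crest is never exceeded}\label{stage2}

Ahead of the uphill front we already know that $R\leq R_1$. It remains to control
the flow behind it, which fills the cell once the front has reached the top.
Without walls the bed there is neutral, and the layer is merely convected. With
walls the exchange goes on, and after $t_1$ the sign rule no longer applies. We
shall instead bound the slope by a function of the local thickness.

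\subsubsection{The limiting slope}

Fix any $M>R_1$. For $0\leq R\leq M$, define the {\it limiting slope} $\chi(R)$ by
\begin{equation}\label{chi}
(E+v)\chi'=(Ef)'-E'\chi,\qquad \chi(M)=f(M).
\end{equation}
We show in the Appendix that (i)--(iii) imply
\begin{equation}\label{props}
\phi\equiv\chi-f\geq0,\qquad \chi'\geq0,\qquad \chi''\leq0 .
\end{equation}
We claim that, as long as $R\leq M$ in the cell,
\begin{equation}\label{claim}
Y\equiv p-\chi(R)\leq0\quad\text{behind the uphill front.}
\end{equation}

Let us follow an uphill characteristic. Traced backward, it cannot end on an uphill
shock or cross the uphill front. It therefore starts at the lip, where $\sigma=0$,
or at the edge of an arrested patch, where $\sigma\leq0$ (see Appendix). In both
cases $Y=\sigma-\phi\leq0$ initially.

Where the flow is smooth, $D_+R=(E+v)\partial_xR+E\sigma$. Combining this with
Eqs.~(\ref{Dp}) and (\ref{chi}), we find
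\begin{equation}\label{DY}
D_+Y=-\left(E'\partial_xR+E\chi'\right)Y-E\chi'\phi .
\end{equation}
This is a linear equation for $Y$ with a nonpositive source, so it preserves
$Y\leq0$.

Where the characteristic crosses a downhill shock, Eqs.~(\ref{jump}) and
(\ref{chi}) give
\begin{equation}\label{jumpY}
[(E+\beta)Y]=\int_{R_l}^{R_r}\left\{(Ef)'-E'\chi-(E+\beta)\chi'\right\}dR
=\int_{R_l}^{R_r}(v-\beta)\,\chi'\,dR .
\end{equation}
By Eq.~(\ref{RH}), the increasing function $v-\beta$ has zero mean on this
interval. Let $R_0$ be the point where it vanishes. We may then replace $\chi'$ by
$\chi'-\chi'(R_0)$ in the last integral, whose integrand becomes nonpositive
because $\chi$ is concave. Hence $Y_l\leq0$ implies $Y_r\leq0$, which proves
Eq.~(\ref{claim}).

\subsubsection{Bound on the thickness}

We now follow a downhill characteristic behind the front. It enters this zone with
$R\leq R_1$, either through the front or, with $R=0$, from the top of the cell or
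from an arrested patch. If it crosses an uphill shock, $R$ drops. Elsewhere,
Eq.~(\ref{claim}) gives
\[
D_-R=E\sigma\leq E\phi(R)\leq C\,(M-R),
\]
for some constant $C$, since $\phi$ is smooth and $\phi(M)=0$. Collisions between
shocks create no larger thickness (see Appendix). Consequently
\[
M-R\geq(M-R_1)\,e^{-Ct}>0 ,
\]
and there can be no first time at which $R$ reaches $M$. As $M>R_1$ was arbitrary,
$R\leq R_1$ at all times. This completes the proof of Eq.~(\ref{main}).

Since $\chi\leq f(M)$, we have also shown that the excess slope of the bed behind
the front never exceeds $f(\Rm)$.

\subsection{Effect of a horizontal stress}\label{horizontal}

We now take $f=0$, $E=\vuh$ and $K\geq0$. With $\zeta=h+R$ and $y=v/E$,
Eqs.~(\ref{gov}) become
\begin{equation}\label{sysK}
\partial_t\zeta=Ey\,\partial_xR,\qquad
\partial_tR=E\left\{(y+K-1)\partial_xR+\partial_x\zeta\right\}.
\end{equation}
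The characteristic velocities are $Ea$ and $-Eb$, where $a,b>0$ satisfy
\begin{equation}\label{ab}
ab=y,\qquad b-a=y+K-1,\qquad a+b=\sqrt{(1+K+y)^2-4K}.
\end{equation}
It follows that $(1-a)(1+b)=K$, so that $a\leq1$. Both $a$ and $b$ are
nondecreasing in $y$, since $da/dy=(1-a)/(a+b)$. Both are concave in $y$, since
$a+b$ is concave and $b-a$ is linear.

Let $A=\int_0^Ra\,dR$ and $B=\int_0^Rb\,dR$. Direct substitution shows that
\[
P=\zeta+B(R)\qquad\text{and}\qquad S=\zeta-A(R)
\]
are constant along downhill and uphill characteristics, respectively. Such Riemann
invariants were used for surface flows in Refs.~\cite{ECB1,ECB2}. We bound them by
the method of invariant regions \cite{CCS}.

\subsubsection{Upper bound}

Initially $P\leq\eta L$ and $S\geq0$. At the top, $P=\zeta$, and $\zeta$ cannot
increase there because $Q\geq0=Q(L,t)$. At the lip, $S=R-A(R)\geq0$. In an arrested
patch, $P=S=\zeta$ keeps the value it had when the flow stopped.

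For a shock, let a bar denote the average over $R$ between $R_l$ and $R_r$. The
Rankine--Hugoniot relations are Eqs.~(\ref{sysK}) with $y$ replaced by $\bar y$. A
downhill shock has $[\zeta]=a(\bar y)[R]$ and $[R]>0$. An uphill shock has
$[\zeta]=-b(\bar y)[R]$, and now $[R]<0$ since $a$ grows with $R$. By concavity,
\[
[S]=\{a(\bar y)-\bar a\}[R]\geq0\quad\text{(downhill)},\qquad
[P]=\{\bar b-b(\bar y)\}[R]\geq0\quad\text{(uphill)}.
\]
Thus $S$ can only rise, and $P$ can only fall, when its characteristic crosses a
shock. In a fan emitted by a collision, each invariant lies between its values on
the two sides. The bounds $P\leq\eta L$ and $S\geq0$ therefore persist, and
\begin{equation}\label{AB}
A(R)+B(R)=P-S\leq\eta L .
\end{equation}

\subsubsection{The bound is reached}

In the central region, $\zeta=\eta x$ and $R_c=E\eta t$. The fronts are at
$\eta x_{uh}=A(R_c)$ and $\eta(L-x_{dh})=B(R_c)$, so they meet when Eq.~(\ref{AB})
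is an equality. A shock could overtake one of them only if it were followed by a
layer thicker than $R_c(t)$.

To exclude this, let $\delta(t)$ be the largest value taken in the cell by $0$,
$P-\eta x-B(R_c)$ and $\eta x-S-A(R_c)$. Adding the last two quantities shows that
$R-R_c$ is at most a constant times $\delta$. Along their characteristics, they
change at the rates $E\eta\{b(R)-b(R_c)\}$ and $E\eta\{a(R)-a(R_c)\}$, which are
therefore also at most a constant times $\delta$. They are nonpositive initially
and at the boundaries where they enter, and they do not increase at shocks or in
arrested patches. Gronwall's lemma gives $\delta=0$. Hence $R\leq R_c$, the fronts
do meet, and Eq.~(\ref{stress}) is proved.

\section{Discussion and simple checks}

\subsection{Predictions for the amplitude}

\subsubsection{Linear velocity profile}

Take $v=\Gamma(R+d)$, $E=\vuh$ and the wall law (\ref{wall}). Let
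$R_*=\eta W/\mu_w$, which is the thickness of a steady flow at excess slope $\eta$.
Equation (\ref{main}) becomes
\begin{equation}\label{linear}
\frac{\eta\lambda L}{R_*}=(R_*+d+\lambda)\ln\frac{R_*}{R_*-\Rm}-\Rm .
\end{equation}
For $W\to\infty$ we recover Eq.~(\ref{old}). For finite $W$, the square-root law
holds only for $L\ll\eta W^2/(\mu_w^2\lambda)$. In longer cells, $\Rm$ approaches
$R_*$ exponentially, and never overshoots it.

Without walls but with a horizontal stress, Eq.~(\ref{stress}) gives
$\eta L/\lambda=F(u_0+\Rm/\lambda)-F(u_0)$, where $u_0=1+K+d/\lambda$ and
\[
F(u)=\tfrac12u\sqrt{u^2-4K}-2K\ln\left(u+\sqrt{u^2-4K}\right).
\]
For large $L$ this means $\Rm=\sqrt{2\eta\lambda L}-d-(1+K)\lambda+o(1)$. The
stress lowers the amplitude by $K\lambda$, a few grain diameters.

Consider the laboratory example of Ref.~\cite{ARG}: $L=1$~m, $d=1$~mm,
$\lambda=3d$ and $\eta=0.1$. Equation (\ref{old}) gives $20.8$~mm, and an isotropic
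stress ($K=1$) reduces this to $19.5$~mm. Walls with $\mu_w=0.2$ give $17.9$~mm for
$W=10$~cm, and $9.4$~mm for $W=2$~cm. In a narrow cell they are by far the larger
effect.

\subsubsection{Power-law velocity profile}

For $f=0$ and a constant exchange velocity, Eq.~(\ref{main}) reads
$Q(\Rm)+\vuh\Rm=\eta\vuh L$. This proves the estimate $\Rm\sim L^{1/(\alpha+1)}$ of
Ref.~\cite{ARG} within that model. It also reveals a defect of the model. For
$\alpha>1$, the squared velocity grows as $L^{2\alpha/(\alpha+1)}$, faster than the
available energy per unit mass $g\eta L$.

The momentum-conserving law (\ref{power}) gives instead
\begin{equation}\label{torricelli}
\eta L=\Rm+\frac{v(\Rm)^2-v(0)^2}{2\alpha g},\qquad\text{so that}\qquad
\Rm\simeq\left(\frac{2\alpha g\eta L}{\Gamma^2}\right)^{1/(2\alpha)}
\end{equation}
for large $L$. This holds for every $\alpha\geq1$, since $\chi=0$ when $f=0$ and
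the concavity of $1/E$ is then not needed. The peak velocity obeys a free-fall law,
$v^2\simeq2\alpha g\eta L$. For $\alpha=3/2$, the amplitude grows as $L^{1/3}$
rather than $L^{2/5}$.

With walls and $1\leq\alpha\leq2$, we set $r=\Rm/R_*$ and $v_*=v(R_*)$. Neglecting
$d$ in comparison with $\Rm$, we obtain the whole crossover:
\begin{equation}\label{cross}
\eta L=\frac{v_*^2}{g}\int_0^r\frac{s^{2\alpha-1}}{1-s}\,ds-R_*\ln(1-r).
\end{equation}
For $\alpha=3/2$ the integral equals $-\ln(1-r)-r-r^2/2$.

\subsection{Possible experimental checks}

When $v_*^2\gg gR_*$, Eq.~(\ref{cross}) predicts that data for different lengths
and widths collapse on one curve if $\Rm/R_*$ is plotted against $g\eta L/v_*^2$.

A second test requires no knowledge of the velocity profile or of the exchange law.
By Eq.~(\ref{fronts}), the maximum is reached at a distance $x_1$ from the lip such
that
\begin{equation}
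\Rm=\frac{\eta W}{\mu_w}\left(1-e^{-\mu_wx_1/W}\right).
\end{equation}
Both $\Rm$ and $x_1$ could be read from a film taken through the side wall.

\subsection{Concluding remarks}

\subsubsection{Profiles that change shape}

If the velocity at height $z$ also depends on $R$, the balance laws contain an
additional term \cite{DAD,review}. They still take the form (\ref{gov}), with
$v=Q'$, $E=gR/Q'$, and $K$ replaced by $K+(\Pi'-Q'^2)/gR$, which may be negative.
For $f=0$, the invariants $P$ and $S$ remain valid when $E$ and $K$ depend on $R$.
At the lip we now use only $S\geq-A(\Rm)$. For a solution {\it without shocks}, it
follows that
\[
B(\Rm)\leq\eta L\leq A(\Rm)+B(\Rm).
\]
A Bagnold profile of mean velocity $U\propto R^{3/2}$ has $\Pi=5U^2R/4$. At large
$R$, Eq.~(\ref{ab}) then gives $A\simeq5R/4$ and $B\simeq5U^2/3g$. The two bounds
agree to leading order, and again $\Rm\sim L^{1/3}$. We have not extended this
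particular statement to flows with shocks.

\subsubsection{Domain of validity}

Equations (\ref{main}) and (\ref{stress}) apply to every piecewise smooth solution
in the sense of Section~\ref{class}. We have not proved that such solutions exist
for all times. The proofs treat wall friction and horizontal stress separately, and
their joint effect remains open. So does the effect of walls when $E$ increases
with $R$, as it does in thin flows. Finally, the velocity profile was assumed to
adapt at once to the thickness. Theories that give the mean velocity its own
dynamics \cite{Capart} would require a different argument.

\appendix
\section*{Appendix}

\subsection{Equations along the characteristics}

Differentiating with respect to $x$ along characteristics is a classical device
\cite{Lax}, and the slope was used as an unknown for a related granular model by
Amadori and Shen \cite{AS}. The $x$ derivative of $\partial_th=-E(p-f)$ is
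Eq.~(\ref{Dp}). Subtracting $f'D_+R=f'E\omega$, we get
\[
D_+\sigma=(Ef'-E'\sigma)\,\partial_xR-Ef'\omega,
\]
which is Eq.~(\ref{Ds}) by Eq.~(\ref{DR}).

For $K=0$, let $P=h+\int_0^R(1+v/E)\,dR$. Equations (\ref{gov}) and (\ref{DR}) give
$\partial_xP=\omega+f$ and $D_-P=-vf$. The $x$ derivative of the last relation is
$D_-(\omega+f)=(v'\omega-vf')\,\partial_xR$. Subtracting $f'D_-R=f'E\sigma$ yields
Eq.~(\ref{Dw}).

\subsection{Properties of the limiting slope}

Equation (\ref{chi}) is equivalent to $(E+v)\phi'+E'\phi=-vf'$ with $\phi(M)=0$.
Its solution is
\[
\phi(R)=\int_R^M\frac{v(s)f'(s)}{E(s)+v(s)}\,
\exp\left(\int_R^s\frac{E'}{E+v}\right)ds\geq0 .
\]
Hence $(E+v)\chi'=Ef'-E'\phi\geq0$. Differentiating this relation gives
$(E+v)\chi''=-v'\chi'+Ef''-E''\phi-2E'\phi'$. Eliminating $\phi'$, we obtain
\[
(E+v)\chi''=-v'\chi'+Ef''+\frac{2E'vf'}{E+v}
+\left(\frac{2E'^2}{E+v}-E''\right)\phi .
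\]
The first three terms are nonpositive. So is the fourth, because the concavity of
$1/E$ means that $E''\geq2E'^2/E$. This establishes Eq.~(\ref{props}).

\subsection{Arrested patches and collisions of shocks ($K=0$)}

Let an uphill characteristic leave an arrested patch, of slope $p_0\leq0$, through
an edge that moves with velocity $V$. Continuity of $h$ along the edge reads
\[
(V-E)\,\sigma=V\,(p_0-f),
\]
where $E$, $\sigma$ and $f$ refer to the flowing side. If the edge is a downhill
shock, then $V<0$ and so $\sigma\leq0$. If $R$ is continuous at the edge, suppose
that $\sigma>0$. Then $R$ grows along downhill characteristics, which must also
leave the edge. Both families can do so only if $V\leq-v$ or $V\geq E$, and in
either case the relation above is incompatible with $\sigma>0$ unless $V=E$. In
that last case the edge is itself an uphill characteristic, and none leaves it.

When shocks collide, the total jump of $h$ is zero or negative. Downhill waves
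carry no jump of $h$, so the outgoing uphill wave must carry all of it. A centered
uphill fan would have $P$ constant and $[R]<0$, hence $[h]>0$, and is therefore
excluded. The outgoing uphill wave is thus a shock or is absent, and the thickness
behind it is at most $R_r$. The outgoing downhill wave interpolates between this
thickness and $R_l$. No value larger than $\max(R_l,R_r)$ is created.

\begin{thebibliography}{99}
\bibitem{BCRE} J.-P. Bouchaud, M. E. Cates, J. Ravi Prakash, and S. F. Edwards,
J. Phys. I France {\bf 4}, 1383 (1994).
\bibitem{BRG} T. Boutreux, E. Rapha\"el, and P.-G. de Gennes, Phys. Rev. E
{\bf 58}, 4692 (1998).
\bibitem{ARG} A. Aradian, E. Rapha\"el, and P.-G. de Gennes, Phys. Rev. E
{\bf 60}, 2009 (1999).
\bibitem{DAD} S. Douady, B. Andreotti, and A. Daerr, Eur. Phys. J. B {\bf 11}, 131
(1999).
\bibitem{Khakhar} D. V. Khakhar, A. V. Orpe, P. Andres\'en, and J. M. Ottino,
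J. Fluid Mech. {\bf 441}, 255 (2001).
\bibitem{review} A. Aradian, E. Rapha\"el, and P.-G. de Gennes, C. R. Physique
{\bf 3}, 187 (2002).
\bibitem{ECB1} T. Emig, P. Claudin, and J.-P. Bouchaud, Europhys. Lett. {\bf 50},
594 (2000). See also L. Mahadevan and Y. Pomeau, Europhys. Lett. {\bf 46}, 595
(1999).
\bibitem{ECB2} T. Emig, P. Claudin, and J.-P. Bouchaud, Phys. Rev. E {\bf 71},
031305 (2005).
\bibitem{Taberlet} N. Taberlet {\it et al.}, Phys. Rev. Lett. {\bf 91}, 264301
(2003).
\bibitem{Jop05} P. Jop, Y. Forterre, and O. Pouliquen, J. Fluid Mech. {\bf 541},
167 (2005).
\bibitem{Jop07} P. Jop, Y. Forterre, and O. Pouliquen, Phys. Fluids {\bf 19},
088102 (2007).
\bibitem{Capart} H. Capart, C.-Y. Hung, and C. P. Stark, J. Fluid Mech. {\bf 765},
R4 (2015).
\bibitem{LiYu} T.-T. Li and W.-C. Yu, {\it Boundary Value Problems for Quasilinear
Hyperbolic Systems} (Duke University, Durham, 1985).
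\bibitem{CCS} K. N. Chueh, C. C. Conley, and J. A. Smoller, Indiana Univ. Math. J.
{\bf 26}, 373 (1977).
\bibitem{Lax} P. D. Lax, J. Math. Phys. {\bf 5}, 611 (1964).
\bibitem{AS} D. Amadori and W. Shen, Commun. Partial Differ. Equ. {\bf 34}, 1003
(2009).
\end{thebibliography}

\end{document}
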